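\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\mc}{\mathcal}\newcommand{\mf}{\mathfrak}\newcommand{\mb}{\mathbb}\newcommand{\ms}{\mathscr}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\ad}{ad}
\newcommand{\dd}{\mathfrak d}\newcommand{\HH}{\mathsf H}\newcommand{\db}{\bar\partial}\newcommand{\BV}{\mathrm{BV}}
\allowdisplaybreaks

\begin{document}

\title{Kodaira--Spencer theory for Hull--Strominger backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in component fields, a holomorphic BV theory for backgrounds obeying the full heterotic Bianchi identity, including its $\alpha'\tr R\wedge R$ term. The theory has the fields and symplectic form of the Courant contact model, to which it reduces at $\alpha'=0$, and so has no spurious tangent bundle modes. Its action is linear in $\alpha'$ and solves the classical master equation exactly. It yields an $L_3$ algebra for finite deformations of the holomorphic data of the Hull--Strominger system, and an $\alpha'$-corrected constrained model. We also compute its tree-level local BRST cohomology on any background, and find that no further higher-derivative correction exists.
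\end{abstract}

\maketitle

\section{Introduction}

The holomorphic twist of ten-dimensional $\ms N=1$ supergravity, in the sense of Costello and Li \cite{CL16}, is expected to be a form of Kodaira--Spencer gravity \cite{BCOV,CL19}. Kupka, Saberi, Strickland-Constable and Valach \cite{ccm} proposed that on a general supersymmetric background it is the Courant contact model, a Batalin--Vilkovisky (BV) theory built from a holomorphic Courant algebroid. Together with Jonker \cite{flux} they wrote this model in component fields for backgrounds with flux, and reduced it to the constrained theory of Ashmore et al.\ \cite{AMSS}.

These classical theories assume the Bianchi identity of two-derivative supergravity. The heterotic string adds to it a term $\alpha'\tr R\wedge R$ \cite{GS}, and for compact backgrounds this term is essential. Without it, and with the physical sign of the gauge trace, the only compact solutions are flat bundles on Calabi--Yau manifolds (see Section 2 of \cite{AMSS}). With it, one has the Hull--Strominger system \cite{Hull,Strominger}.

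The extra term has been handled in two ways. One can treat the tangent connection as another gauge field, with a trace of the opposite sign. This gives a nonlinear theory \cite{finite,GRT}, but one with spurious $\End T$-valued modes that the string does not have. Alternatively, one can eliminate these modes. At the linear level this leads to a differential $\bar D$ with a non-tensorial entry \cite{MS,MPS}, which also arises from one-loop counterterms in \cite{AMSS}. The review \cite{review} raises the possibility that the nonlinear problem without spurious modes is governed by an $L_3$ algebra. The recent dual theory \cite{MST} leaves the gravitational term to future work.

In this letter we give the nonlinear theory. It is defined by \eqref{omega}--\eqref{U}, and it adds one term to the action of \cite{flux}. Our first result is the following.
\begin{center}
\emph{The corrected action solves the classical master equation, exactly in $\alpha'$,\\ if and only if the heterotic Bianchi identity holds.}
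\end{center}
We show that the theory depends only on holomorphic data, that it contains the expected $L_3$ algebra, and that the coisotropic reduction of \cite{flux} extends to it. We then determine all its local deformations with the gradings of a tree-level action. For a semisimple gauge group, and in perturbation theory about a holomorphic volume form, the outcome is our second result.
\begin{center}
\emph{Up to field redefinitions, every such deformation only changes\\ the gauge couplings, the three-form and the value of $\alpha'$.}
\end{center}

Several ingredients have a history. On flat space the new term is built from a Gelfand--Fuks cocycle \cite{Fuks}, and its covariant form is the transgression behind Bott's vanishing theorem \cite{Bott}. The Jacobian of a vector field acts as a composite connection in the $\alpha'$-deformed Courant bracket of Hohm and Zwiebach \cite{HZ}, and a closely related mechanism links Courant and vertex algebroids \cite{Bressler}. Our cohomology computation adapts the descent methods of \cite{BBH,Williams}. To our knowledge the global BV theory and its classification are new.

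\section{Backgrounds and superfields}

Let $M$ be a complex manifold of odd dimension $n\ge3$, and put $T=T^{1,0}M$. Twisted supergravity has $n=5$, and compactification to four dimensions has $n=3$. Let $P$ be a holomorphic principal bundle whose Lie algebra $\mf g$ carries a nondegenerate invariant form $\Tr$. We write $\tr$ for the trace on $\End T$.

Choose connections on $P$ and $T$ compatible with the holomorphic structures. Both are denoted $\nabla$. In holomorphic frames they are given by $(1,0)$-forms $A$ and $\Gamma$, with $\nabla_jv^i=\partial_jv^i+\Gamma^i_{jk}v^k$, and their curvatures are $F$ and $R$. Finally choose a complex 3-form $\HH$ and a number $\alpha'$. The Bianchi identity is
\begin{equation}\label{bianchi}
d\HH=\tfrac12\left(\Tr F\wedge F-\alpha'\tr R\wedge R\right).
\end{equation}
Here $\Tr$ is normalised as it appears in the action below, which accounts for the factor $\frac12$. A solution of the Hull--Strominger system with Hermitian form $\omega$ and the Chern connection on $T$ gives such data, with
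\begin{equation}
\HH=H+i\,d\omega=2i\partial\omega,\qquad H=-d^c\omega.
\end{equation}

The fields are those of \cite{flux}:
\begin{equation}
(f,x,s,\alpha,\lambda)\in\Omega^{0,\bullet}\times\Pi\Omega^{0,\bullet}(T\oplus\ad P\oplus T^*)\times(\Omega^{n,\bullet})^\times ,
\end{equation}
where $\times$ means that the $(n,0)$-part of $\lambda$ vanishes nowhere. In a chart we write $\lambda=\ell\,d^nz$ and $\int\lambda u=\int d^nz\,\ell u$. Signs follow the total parity, so $x^i,s,\alpha_i$ are odd and $f,\ell$ are even. The operators $\db$ and $\delta$ are odd. Variations act on integrands, and total derivatives are discarded.

For a differential form $\eta$, let $\eta_x$ be the result of the substitution $dz^i\mapsto x^i$, with $d\bar z^i$ left unchanged. This is an algebra homomorphism. It is injective, because the $x^i$ and $d\bar z^i$ are independent odd quantities. Define
\begin{equation}
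D=\db+x^j\partial_j,\qquad D_\nabla=\db+x^j\nabla_j .
\end{equation}
On scalars and on $\ad P$ respectively, these satisfy
\begin{equation}\label{Dsq}
D^2=(Dx^j)\partial_j,\qquad D_\nabla^2=(Dx^j)\nabla_j+[F_x,\cdot\,].
\end{equation}

Let $Q$ be any odd local vector field on field space with $Qx^i=Dx^i$, and set
\begin{equation}
\dd=D-Q,\qquad \dd_\nabla=D_\nabla-Q .
\end{equation}
Then $\dd z^i=x^i$, $\dd\bar z^i=d\bar z^i$ and $\dd x^i=0$, so that
\begin{equation}\label{chain}
\dd\eta_x=(d\eta)_x .
\end{equation}

The correction is built from the Jacobian of $x$ and its covariant version,
\begin{equation}
K^i{}_k=\partial_kx^i,\qquad J^i{}_k=\partial_kx^i+\Gamma^i_{jk}x^j,\qquad\text{that is,}\quad J=K+\Gamma_x .
\end{equation}
The matrix $J$ differs from $\nabla x$ by a torsion term, so it is a tensor. If $\Gamma$ is the Chern connection, $J$ is the Bismut derivative of $x$. We have
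\[
\dd K^i{}_k=D\partial_kx^i-\partial_kDx^i=-(\partial_kx^j)\partial_jx^i=(K^2)^i{}_k ,
\]
and \eqref{chain} gives $\dd\Gamma_x=R_x-\Gamma_x^2$. Adding these to $[\Gamma_x,J]=\Gamma_xK+K\Gamma_x+2\Gamma_x^2$, we find
\begin{equation}\label{dJ}
\dd_\nabla J=R_x+J^2 .
\end{equation}
Since $\dd_\nabla R_x=0$ and $\tr J^4=0$, it follows that
\begin{equation}\label{c}
c:=\tr\left(JR_x-\tfrac13J^3\right)\quad\text{satisfies}\quad
\dd c=\tr\left((R_x+J^2)(R_x-J^2)\right)=\tr R_x^2 .
\end{equation}
Thus $\tr R\wedge R$ always has a global primitive once it is allowed to depend on $x$, even when it has none on $M$.

\section{The corrected contact model}

The symplectic form and action of the model are
\begin{align}
\omega_\BV&=\delta\int_M\lambda\left(\delta f+\alpha_i\delta x^i+\tfrac12\Tr s\,\delta s\right),\label{omega}\\
S&=\int_M\lambda\left(Df+\alpha_iDx^i+\tfrac12\Tr sD_\nabla s+U\right),\label{S}
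\end{align}
where
\begin{equation}\label{U}
U=\tfrac16\Tr s[s,s]+\Tr sF_x+w,\qquad
w=\HH_x+\tfrac{\alpha'}2\tr\left(JR_x-\tfrac13J^3\right).
\end{equation}
For $\alpha'=0$ and $\HH=2i\partial\omega$, the substitution $f\mapsto f+\frac12\alpha_ix^i$ turns these into the formulas of \cite{flux}, up to the sign convention for contraction with an odd vector field.

The master equation is a local identity, so we may check it in a chart. Put $\gamma_i=\ell\alpha_i$ and $\psi=\ell^{1/2}s$. Since $\Tr ss=0$, these are Darboux coordinates:
\[
\omega_\BV=\int\left(\delta\ell\,\delta f+\delta\gamma_i\,\delta x^i+\tfrac12\Tr\delta\psi\,\delta\psi\right).
\]
Write $S_\phi$ for left variational derivatives. The vector field $Q=\{S,\cdot\}$, defined by $i_Q\omega_\BV=\delta S$, is
\[
Qf=S_\ell,\qquad Q\ell=-S_f,\qquad Qx^i=S_{\gamma_i},\qquad Q\gamma_i=S_{x^i},\qquad Q\psi=S_\psi .
\]
In the original variables this gives
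\begin{equation}\label{Q}
\begin{aligned}
Qx^i&=Dx^i, &\qquad Qs&=D_\nabla s+\tfrac12[s,s]+F_x,\\
Q\ell&=\db\ell+\partial_j(x^j\ell), & Qf&=Df-\tfrac1{12}\Tr s[s,s]+\tfrac12\Tr sF_x+w .
\end{aligned}
\end{equation}
Integrating by parts, for every scalar local expression $u$ we get
\begin{equation}\label{parts}
Q\int\lambda u=-\int\lambda\,\dd u .
\end{equation}

Split $S=S_0+S_1$, with $S_1=\int\lambda U$ and
\[
S_0=\int\left(\gamma_iDx^i+\ell Df+\tfrac12\Tr\psi D_\nabla\psi\right).
\]
The vector field $Q_0=\{S_0,\cdot\}$ agrees with $Q$ on $x$ and $\ell$. On $\psi$ it acts by $\mc L=D_\nabla+\frac12\partial_jx^j$, so $Q_0s=D_\nabla s$. Let $X$ be the part of $Q_0$ which moves only $x$ and $\ell$, at fixed $\gamma,f,\psi$. Then
\[
\tfrac12\{S_0,S_0\}=XS_0+\tfrac12\int\Tr(\mc L\psi)(\mc L\psi).
\]
By \eqref{Dsq}, $X$ annihilates the first two terms of $S_0$. It sends the third to $-\frac12\int\Tr\psi(Dx^j)\nabla_j\psi$. The last integral above equals $\frac12\int\Tr\psi\mc L^2\psi$. Here $\mc L^2-D_\nabla^2$ is a scalar, which drops out because $\Tr\psi\psi=0$. Using \eqref{Dsq} again,
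\begin{equation}\label{m1}
\tfrac12\{S_0,S_0\}=\tfrac12\int\Tr\psi[F_x,\psi]=-\tfrac12\int\lambda\Tr([s,s]F_x).
\end{equation}

Next, $D_\nabla-Q_0$ annihilates both $s$ and $F_x$, the latter because $d_\nabla F=0$. The analogue of \eqref{parts} for $Q_0$ therefore gives
\begin{equation}\label{m2}
\{S_0,S_1\}=-\int\lambda\,\dd w .
\end{equation}
Finally, $S_1$ contains neither $f$ nor $\gamma$. With the Jacobi identity this gives
\begin{equation}\label{m3}
\tfrac12\{S_1,S_1\}=\tfrac12\int\lambda\Tr\left(\tfrac12[s,s]+F_x\right)^2=\tfrac12\int\lambda\Tr\left([s,s]F_x+F_x^2\right).
\end{equation}

Adding \eqref{m1}--\eqref{m3} and using \eqref{chain} and \eqref{c}, we obtain
\begin{equation}\label{cme}
\tfrac12\{S,S\}=\int\lambda\left(\tfrac12\Tr F_x^2-\dd w\right)
=\int\lambda\left(\tfrac12\Tr F\wedge F-\tfrac{\alpha'}2\tr R\wedge R-d\HH\right)_x .
\end{equation}
Since $\lambda$ is arbitrary and $\eta\mapsto\eta_x$ is injective, this vanishes if and only if \eqref{bianchi} holds. This proves the first result. From now on we assume \eqref{bianchi}, so that $Q^2=0$, and by \eqref{Dsq} also $\dd^2=0$.

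The calculation placed no condition on the type of $\HH$. If $\HH$ has type $(3,0)+(2,1)$, as for Hull--Strominger solutions, then $U$ is at least quadratic in the fields. The configuration with $\lambda=\Omega$ a holomorphic volume form and all other fields zero is then a critical point.

\section{Changing the connections}

The connections in \eqref{S} are auxiliary. Consider a path of data with
\begin{equation}\label{path}
\dot A=a,\qquad\dot\Gamma=b,\qquad\dot\HH=\Tr a\wedge F-\alpha'\tr b\wedge R-dB ,
\end{equation}
where $a$ and $b$ are $(1,0)$-forms and $B$ is a 2-form. Such a path preserves \eqref{bianchi}. From \eqref{dJ} and \eqref{Q} we have
\begin{align*}
\dot c&=\tr\left(b_xR_x+J(d_\nabla b)_x-J^2b_x\right)=2\tr b_xR_x-\dd\tr Jb_x,\\
-\dd\Tr sa_x&=\Tr\left(\tfrac12s[a_x,s]+s(d_\nabla a)_x+a_xF_x\right).
\end{align*}
Differentiating \eqref{S} and using \eqref{parts} then gives
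\begin{equation}\label{flow}
\dot S=\Big\{S,\int\lambda\left(\Tr sa_x+\tfrac{\alpha'}2\tr Jb_x+B_x\right)\Big\}.
\end{equation}

The flow of this Hamiltonian is triangular. It fixes $x$ and $\lambda$, shifts $s$ by a multiple of $a_x$, and shifts $f$ by a polynomial in $x,K,s$. It shifts $\alpha$ by a local expression in $x,s,\lambda$. It therefore integrates to an invertible local canonical transformation. The theory thus depends only on $M$, $P$ and the class of $(A,\Gamma,\HH)$ modulo \eqref{path}, which is the type of equivalence used for holomorphic string algebroids in \cite{GRT}.

On a polydisc we can scale $A$ and $\Gamma$ to zero. The 3-form then becomes closed, and a choice of $B$ removes it. Every model is therefore locally equivalent to the \emph{flat model}, with
\begin{equation}\label{flat}
A=\Gamma=\HH=0,\qquad w=-\tfrac{\alpha'}6\tr K^3 .
\end{equation}

\section{Finite deformations without spurious modes}

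We still need the action of $Q$ on the remaining field. Let $\iota_i$ denote contraction with $\partial_i$. For $\alpha'=0$, varying \eqref{S} with respect to $x$ gives
\begin{equation}\label{Qa0}
Q\alpha_i=D\alpha_i+(\partial_ix^k)\alpha_k+\partial_if+(\iota_i\HH)_x-\Tr\left(s(\iota_iF)_x+\tfrac12s\nabla_is\right).
\end{equation}

For $\alpha'\ne0$ we compare with the model that has spurious modes. This is the uncorrected model for the product of $P$ with the frame bundle, with the form $\Tr-\alpha'\tr$ on $\mf g\oplus\mf{gl}_n$. Call its extra field $t\in\Pi\Omega^{0,\bullet}(\End T)$ and its 1-form field $\hat\alpha$. It has $Qt=D_\nabla t+t^2+R_x$, so by \eqref{dJ} the subspace
\begin{equation}
t=-J
\end{equation}
is $Q$-invariant. On this subspace \eqref{dJ} also gives
\[
\tr t\,\delta t=\tr J\delta J,\qquad
\tr\left(\tfrac12tD_\nabla t+\tfrac13t^3+tR_x\right)=\tfrac12\tr(J\,QJ)-\tfrac12c .
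\]
Now $\delta J$ and $QJ$ are the same linear operator applied to $\delta x$ and to $Dx$. After an integration by parts, both terms are absorbed by the invertible substitution
\begin{equation}
\alpha_i=\hat\alpha_i+\tfrac{\alpha'}2\left(\ell^{-1}\partial_k(\ell J^k{}_i)-\Gamma^m_{ik}J^k{}_m\right).
\end{equation}
The symplectic form and action of the larger model thus restrict exactly to \eqref{omega} and \eqref{S}. Our model is a $Q$-invariant symplectic subspace of the larger one, so its $Q$ is obtained by restriction. From \eqref{Qa0},
\begin{equation}\label{Qa}
\begin{aligned}
Q\hat\alpha_i={}&D\hat\alpha_i+(\partial_ix^k)\hat\alpha_k+\partial_if+(\iota_i\HH)_x-\Tr\left(s(\iota_iF)_x+\tfrac12s\nabla_is\right)\\
&-\alpha'\tr\left(J(\iota_iR)_x-\tfrac12J\nabla_iJ\right).
\end{aligned}
\end{equation}

Assume that $\HH$ has type $(3,0)+(2,1)$. By \eqref{Q} and \eqref{Qa}, the action of $Q$ on $(f,x,s,\hat\alpha)$ does not involve $\lambda$, has no constant term and is at most cubic. It therefore defines an $L_\infty$ algebra with only unary, binary and ternary brackets, that is, an $L_3$ algebra. Write $F^{1,1}=dz^iF_i$, $R^{1,1}=dz^iR_i$ and $\HH^{2,1}=\frac12dz^idz^j\HH_{ij}$. At $f=0$ the unary bracket is
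\begin{equation}
\bar D(x,s,\hat\alpha_i)=\left(\db x,\;\db s+x^jF_j,\;\db\hat\alpha_i+x^j\HH_{ij}-\Tr sF_i-\alpha'\tr JR_i\right).
\end{equation}
For the Chern connection, the last term pairs the Chern curvature with the Bismut derivative of $x$. Up to signs and normalisations, this is the operator of \cite{MPS}.

The nonlinear equations have a direct geometric meaning. Take $x,s,\hat\alpha$ of Dolbeault degree one and $f$ of degree two, with $x$ small, and put
\begin{equation}
y^i=dz^i-x^i .
\end{equation}
The $y^i$ span the $(1,0)$-forms of an almost complex manifold $M_x$, and they generate the kernel of $\eta\mapsto\eta_x$. Since $dy^i=-Dx^i-y^j\partial_jx^i$, the equation $Qx=0$ says that $M_x$ is complex. The curvature $F'$ of $A+s$ satisfies $F'_x=Qs$, so $Qs=0$ says that $A+s$ defines a holomorphic bundle on $M_x$.

The connection $\Gamma+t$, with $t=-J$, has $D_\nabla+t=\db+[x,\cdot\,]$. Under the identification $T\cong T_{\mb C}M/T^{0,1}M_x$, this is the Dolbeault operator of the holomorphic tangent bundle of $M_x$. The tangent connection therefore follows the complex structure and carries no modulus of its own.

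Let $\mathrm{CS}(s)=\Tr(2sF+s\,d_\nabla s+\frac13s[s,s])$, and define $\mathrm{cs}(t)$ in the same way using $\tr$ and $R$. The 3-form
\begin{equation}
\HH'=\HH+\tfrac12\mathrm{CS}(s)-\tfrac{\alpha'}2\mathrm{cs}(t)+d\left(f+\hat\alpha_iy^i\right)
\end{equation}
obeys \eqref{bianchi} for the new connections. When $Qx=Qs=0$, and hence $Qt=0$, we have
\begin{align*}
\mathrm{CS}(s)_x&=\Tr\left(sF_x-\tfrac16s[s,s]\right),\qquad
(\iota_i\mathrm{CS}(s))_x=-\Tr\left(2s(\iota_iF)_x+s\nabla_is\right),\\
d(f+\hat\alpha_iy^i)&=Df+y^i\left(\partial_if+D\hat\alpha_i+(\partial_ix^k)\hat\alpha_k\right)+O(y^2),
\end{align*}
and likewise for $t$. Comparing with \eqref{Q} and \eqref{Qa} gives
\begin{equation}
\HH'=Qf+y^i\,Q\hat\alpha_i+O(y^2).
\end{equation}
The last two Maurer--Cartan equations thus say that $\HH'$ has type $(3,0)+(2,1)$ on $M_x$. Altogether, the fields solve the Maurer--Cartan equation exactly when $(M_x,A+s,\Gamma-J,\HH')$ is again a holomorphic background of the kind we started from. For $\lambda$ of type $(n,0)$, the further equation $Q\ell=0$ says that $\ell y^1\cdots y^n$ is a holomorphic volume form on $M_x$.

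\section{Reducing to a constrained model}

Let $M$ be compact, with a holomorphic volume form $\Omega$, and consider the subspace
\[
\ms S_\Omega=\{\lambda=\Omega,\ \operatorname{div}_\Omega x=0\}.
\]
It is shown in \cite{flux} that $\ms S_\Omega$ is coisotropic, and that its null directions are arbitrary shifts of $f$ together with $\alpha\mapsto\alpha+\partial g$ for $g\in\Omega^{0,\bullet}$. That statement concerns only the symplectic form. Since \eqref{omega} does not depend on $\alpha'$, it applies here unchanged.

In coordinates with $\Omega=d^nz$ we have $\operatorname{div}_\Omega x=\tr K$. On $\ms S_\Omega$, both $Q\ell$ and $Q\tr K=D\tr K$ vanish, so $Q$ is tangent to $\ms S_\Omega$. The action is therefore constant along the null directions, and it descends to a solution of the master equation:
\begin{equation}
S_{\rm red}=\int_M\Omega\left(\alpha_iDx^i+\tfrac12\Tr sD_\nabla s+\tfrac16\Tr s[s,s]+\Tr sF_x+\HH_x+\tfrac{\alpha'}2\tr\left(JR_x-\tfrac13J^3\right)\right).
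\end{equation}
Its fields are a divergence-free $x$, the field $s$, and $\alpha$ modulo $\partial$-exact terms. At $\alpha'=0$ this is the model of \cite{AMSS}, as recovered in \cite{flux}. For $\alpha'\ne0$ it extends that model to compact flux backgrounds with no additional fields.

\section{Uniqueness of the correction}

Before it is expanded about $\Omega$, the model has two gradings. Give $x,s,\alpha$ total degree $1$, give $f$ degree $2$, and give $\lambda$ degree $n-3$, where total degree is ghost number plus Dolbeault degree. Then $S$ has ghost number zero. Moreover, $S$ and $\omega_\BV$ have weight one under constant rescalings of $\lambda$. For $n=5$, the form $\lambda^{5,0}$ has the ghost number and dilaton weight of a bilinear in the half-density-valued supersymmetry ghost. These are therefore the gradings expected of a tree-level action, and we use ``tree-level'' in this sense.

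Denote the $(0,0)$-component of a superfield $\phi$ by $\phi_\varnothing$. Let $\ms O$ be the space of local functionals of weight one. Their densities have smooth coefficients and are locally polynomial in $\ell_\varnothing^{-1}$, the component fields and their derivatives of any order. The space $\ms O$ is closed under the BV bracket.

Let $\ms C$ be the much smaller algebra of scalar expressions that are polynomial in $x^i,d\bar z^i,K^i{}_k,s$ and $f$, with smooth coefficients. By \eqref{chain}, \eqref{dJ} and \eqref{Q}, it is preserved by $\dd$. We claim that
\begin{equation}\label{iso}
u\mapsto\int\lambda u\quad\text{induces isomorphisms}\quad H^{k+3}(\ms C,\dd)\cong H^k(\ms O,Q)\quad\text{for all }k .
\end{equation}

\emph{Descent.} Let $\ms B$ be the space of differential forms on $M$ whose coefficients are local functions of weight one, and let $d$ be the total de Rham differential. We use Takens' theorem \cite{Takens}: the complex of such forms that are linear in the variations $\delta\phi$ and their derivatives is $d$-exact below the top degree. Its proof is an integration by parts on the $\delta\phi$, which preserves our class of coefficients.

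Let $E$ be the generator of rescalings of $\lambda$. Every $v\in\ms B$ satisfies $v=i_E\delta v$, so $(\ms B,d)$ is a retract of that complex and is also exact below the top degree. Its top cohomology is $\ms O$. Hence taking the top form is a quasi-isomorphism from $(\ms B,d-Q)$ to $\ms O$, with a degree shift of $2n$.

Now let $y^i=dz^i-x^i$ and $Y=\ell y^1\cdots y^n$, with $x$ and $\ell$ the full superfields. The form $Y$ is globally defined. On scalar superfield expressions, $d-Q=\dd+y^j\partial_j$. In particular
\[
(d-Q)\ell=y^j\partial_j\ell-(\partial_jx^j)\ell,\qquad(d-Q)y^i=-y^j\partial_jx^i .
\]
Since $Yy^j=0$, we find $(d-Q)Y=0$ and $(d-Q)(Yu)=-Y\dd u$. The top form of $Yu$ is the density of $\int\lambda u$. It therefore suffices to show that $u\mapsto Yu$ is a quasi-isomorphism from $\ms C$ to $\ms B$.

Filter $\ms B$ by form degree, and $\ms C$ by the degree in $x^i$ and $d\bar z^i$. Both filtrations are finite. The map respects them, because $Yx^i=Y dz^i$. On the associated graded complexes the differentials are $C^\infty(M)$-linear, so by a partition of unity it is enough to work locally. The transformations \eqref{flow} preserve $Y$, $\ms C$ and both filtrations. We may thus assume the flat model \eqref{flat}.

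\emph{The calculation at a point.} In the flat model, the associated graded of $\ms B$ is $\Omega^\bullet\otimes\ms J$ with differential $-Q$. Here $\ms J$ is the weight-one part of the algebra of jets of the component fields at a point, which we take as the origin. On superfields $Q=\db+V$, where $V\phi$ is built with constant coefficients from $\ell^{-1}$ and holomorphic derivatives of superfields.

Contraction with $\bar z^k\partial_{\bar k}$ is an odd derivation that commutes with $\partial_j$. The vector field $h$ that it induces on jets therefore anticommutes with $V$. By Cartan's formula, $[Q,h]$ is, up to sign, the operator that counts antiholomorphic derivative and form indices. So the cohomology of $\ms J$ is that of its subcomplex built from the holomorphic jets $\partial_I\phi_\varnothing$. We now drop the subscript $\varnothing$.

On this subcomplex consider $h'=\sum_i\partial/\partial K^i{}_i$, which shifts $x$ by the Euler field $z^i\partial_i$. The $\alpha'$-terms in $Q$ are $-\frac{\alpha'}6\tr K^3$ in $Qf$ and $\frac{\alpha'}2\ell^{-1}\partial_k(\ell K^2)^k{}_i$ in $Q\alpha_i$. Both are annihilated by $h'$, since $h'K^2=0$ and $h'\tr K^3=3\tr K^2=0$. By \eqref{Q} and \eqref{Qa0}, $[Q,h']$ is then the Lie derivative along the Euler field. Its eigenvalues are
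\[
\begin{array}{c|ccccc}
\text{generator}&\partial_Ix^i&\partial_If,\ \partial_Is&\partial_I\alpha_i&\ell^{-1}\partial_I\ell\ \ (|I|\ge1)&\ell\\\hline
\text{eigenvalue}&|I|-1&|I|&|I|+1&|I|&n
\end{array}
\]
and only the zero eigenspace contributes to cohomology.

An element of weight one is $\ell$ times a polynomial in the generators of the first four columns. In the zero eigenspace this polynomial must have eigenvalue $-n$. The only generators with negative eigenvalue are the $n$ odd variables $x^i$, each with eigenvalue $-1$. All of them must therefore appear, and every other factor must have eigenvalue zero. The zero eigenspace is thus
\begin{equation}
\ell\,x^1\cdots x^n\cdot\mb C[K,s,f].
\end{equation}
The associated graded of $u\mapsto Yu$ is an isomorphism onto $\Omega^\bullet$ tensored with exactly this space. This proves \eqref{iso}.

\emph{Ghost number zero.} Suppose now that the structure group is connected and that $\mf g=\mf g_1\oplus\dots\oplus\mf g_r$ is semisimple, with $r\geq1$ simple factors and $\Tr=\sum_j\Tr_j$. Put
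\[
\tau=\tr J,\qquad c_j=\Tr_j\left(\tfrac16s[s,s]-sF_x\right).
\]
Equations \eqref{dJ} and \eqref{Q} give
\begin{equation}
\dd\tau=\tr R_x,\qquad\dd c_j=\Tr_jF_x^2,\qquad\dd f=\tfrac12\sum_jc_j-\tfrac{\alpha'}2c-\HH_x .
\end{equation}

The fibre of the associated graded of $\ms C$ is the Chevalley--Eilenberg complex of $\mf g\oplus\mf{gl}_n$ with $f$ adjoined. The cohomology of this Lie algebra is an exterior algebra. Its generators are $\tau$ in degree one, $c_1,\dots,c_r,c$ in degree three, and others in degree at least five. Adjoining $f$ divides this algebra by $\sum_jc_j-\alpha'c$, which we use to eliminate $c_1$.

Let $\ms C'\subset\ms C$ be the subcomplex spanned over $\Omega^\bullet(M)$ by $1,\tau,c_2,\dots,c_r,c$. On fibre cohomology the inclusion is injective, and it is surjective in degrees up to three. So $\ms C/\ms C'$ has no cohomology in those degrees, and $H^3(\ms C)=H^3(\ms C')$. Every class in $H^0(\ms O)$ is therefore represented by
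\begin{equation}\label{classes}
\int\lambda\Big(\eta_x+\tau\beta_x+\sum_{j\ge2}k_jc_j+kc\Big),
\end{equation}
where $\eta$ is a 3-form and $\beta$ a 2-form. Closedness means that $k_j$ and $k$ are locally constant and that
\[
d\beta=0,\qquad d\eta+\tr R\wedge\beta+\sum_{j\ge2}k_j\Tr_jF\wedge F+k\tr R\wedge R=0 .
\]
Coboundaries in $\ms C'$ do not change $k_j$ or $k$. In particular, a variation of $\alpha'$ at fixed $\Tr$ cannot be removed by a field redefinition, even locally.

\emph{All orders.} Take $M$ connected. Enlarge \eqref{S} to a family $S(p)$, with $p=(u_j,\alpha',\HH,\beta)$, as follows. Replace $\Tr$ by $\sum_ju_j\Tr_j$, rescale the $\mf g_j$-component of $s$ by $u_j^{-1/2}$ so that $\omega_\BV$ is unchanged, and add $\tau\beta_x$ to $w$. By the first equality in \eqref{cme}, $S(p)$ solves the master equation if
\begin{equation}\label{linear}
d\beta=0,\qquad d\HH+\tr R\wedge\beta=\tfrac12\Big(\sum_ju_j\Tr_jF\wedge F-\alpha'\tr R\wedge R\Big).
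\end{equation}
These conditions are linear in $p$. At $u_j=1$ we have $\partial S/\partial u_j=-\frac12\int\lambda c_j$, so the tangent vectors to the family include all the cocycles \eqref{classes}.

Let $S_\epsilon=S+O(\epsilon)$ be any formal solution of the master equation in $\ms O[[\epsilon]]$ of ghost number zero. Suppose that it agrees modulo $\epsilon^m$ with $S(p_\epsilon)$, for some formal solution $p_\epsilon$ of \eqref{linear}. The difference at order $\epsilon^m$ is $Q$-closed. It is therefore the sum of the variation of $S$ along a solution $\dot p$ of \eqref{linear} and a term $\{S,G\}$, with $G\in\ms O$ of ghost number $-1$. Replace $p_\epsilon$ by $p_\epsilon+\epsilon^m\dot p$, and apply to $S_\epsilon$ the canonical transformation generated by $\epsilon^mG$, with the sign that cancels $\{S,G\}$. The two actions then agree modulo $\epsilon^{m+1}$. By induction, $S_\epsilon$ is equivalent to a member of the family.

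It remains to remove $\beta$ in perturbation theory about a holomorphic volume form $\Omega$. In coordinates with $\Omega=d^nz$, the form $\tr\Gamma$ is globally defined and $\dd\log(\lambda/\Omega)=-\tr K$. Hence
\[
\int\lambda\,\tau\beta_x=\Big\{S,\int\lambda\log(\lambda/\Omega)\,\beta_x\Big\}+\int\lambda\,(\tr\Gamma\wedge\beta)_x .
\]
The generator and its bracket with $S$ depend only on $x$ and $\lambda$, so the flow terminates at first order. It trades the $\beta$-term for a shift of $\HH$. This proves the second result.

\section{Conclusions}

The model \eqref{omega}--\eqref{U} extends the Kodaira--Spencer theory of \cite{flux} to the full heterotic Bianchi identity, and so to compact flux backgrounds, without new fields. It supplies an $L_3$ algebra of the kind anticipated in \cite{review} and a corrected version of the constrained model of \cite{AMSS}. Within the class of tree-level local functionals, the Lorentz Chern--Simons term is its only higher-derivative correction.

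These are classical statements about the holomorphic theory. We have not derived it by twisting $\alpha'$-corrected supergravity, and we have not treated the D-term equations or quantisation. The classification does restrict what such a derivation could give. Suppose that the corrected twist is a formal deformation of the Courant contact model in $\ms O$ of ghost number zero. Then, in perturbation theory about $\Omega$, it is equivalent to \eqref{S} for some couplings and some 3-form, to all orders. We accordingly conjecture that for $n=5$ this model is the holomorphic twist of the tree-level heterotic effective theory.

\end{document}
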